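\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\troot}{\tau^{\mathrm{root}}}
\newcommand{\That}{\widehat T_n^c}
\newcommand{\Prob}{\mathrm{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A counting proof of a corrected lower confidence bound\\ for context trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Gallo and Leonardi that the context tree of a
stationary ergodic process admits a non-trivial lower confidence bound which is
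also a strongly consistent estimator. For the statistic they define, the theorem
is false: under fair coin tossing the coverage probability tends to zero. We
change the discrepancy used in the definition to a penalized log-likelihood
ratio, and prove every assertion of the theorem for the resulting statistic,
under the same hypotheses and with the same or better constants. Coverage
follows by counting pairs made of a string and an empirical distribution. No
martingale or concentration inequality is used. We also give a direct proof of
their characterization of the Hamming metrics for which consistent estimation is
possible, which holds as stated.
\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 62M09, 62G15, 62G20;
secondary 60G10.

\noindent\emph{Keywords:} context tree, confidence bounds, consistent
estimation, method of types.

\section{Introduction}

This paper is about what a finite sample can certify regarding the
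\emph{context tree} of a stationary ergodic process on a finite alphabet. The
tree records, for each past, how far back one must read before the law of the
next symbol is settled. It reduces to its root for independent symbols, is
finite for a Markov chain of any order, and may be infinite in general.

Context trees go back to \citet{rissanen}, and were studied as statistical
models by \citet{bw}. Assuming only stationarity and ergodicity, \citet{ct}
recovered every finite truncation of the tree, and \citet{mw07} gave a test,
eventually correct almost surely, of whether a given string settles the law of
the next symbol. \citet{garivier} bounded the probability of overestimating the
tree at a fixed sample size, using exponential martingales and a peeling
argument. \citet{oliveira} controlled the empirical transition probabilities of
all observed strings at once through a version of Freedman's inequality. On the
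negative side, finiteness of the tree cannot be decided from the data
\citep{bailey,mw05}.

\citet{gl} posed the question in terms of confidence bounds, in the sense of
\citet{donoho}. Their main result, Theorem~2.11, asserts that a certain
statistic $T_n^c$ is a non-trivial lower confidence bound, and a consistent
estimator for every summable Hamming metric.\footnote{All statements about that
paper, and its numbering, refer to the arXiv text.} Their Theorem~2.8 asserts
that summability is necessary and sufficient for consistent estimation.

\medskip
Our aim is a simpler proof, and one qualification comes first.
\emph{Theorem~2.11 cannot be proved as printed, because it is false}
(Proposition~\ref{false}). The statistic $T_n^c$ tolerates fluctuations of order
$\log n$ in counts which fluctuate on the scale $\sqrt n$. We know of no earlier
report of this. We therefore change one definition, that of the discrepancy
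between a sample and a process, and prove the whole theorem for the corrected
statistic (Theorem~\ref{main}). Theorem~2.8 needs no correction, and we prove it
in full (Theorem~\ref{iff}).

The argument for coverage is as follows. A sample that misleads us at a string
$w$ becomes much more likely if the transition law at $w$ is replaced by its
empirical value. There are polynomially many such values, and the replacement
does not affect the probability that $w$ is seen. Summing gives the bound.
Comparing a law with the best of polynomially many alternatives is the classical
method of types \citep{types}. Charging each string only its probability of being
seen is an idea found in \citet{garivier} and \citet{oliveira}, and in another
form in \citet{mw07}. What we add is that these two ideas suffice by themselves,
so the martingales, peeling and recurrence times of those papers can be dropped.
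The use of the ergodic theorem to exclude underestimation is the usual one, as in
\citet{mw07} and \citet{gl}.

Section~\ref{sec:results} contains the definitions and statements.
Section~\ref{sec:computation} gives a criterion for finding nodes of the lower
bound from the sample. All results are proved in Section~\ref{sec:proofs}.

\section{Definitions and results}\label{sec:results}

We work in the setting of \citet{gl}. We describe first the trees, then the
processes, and finally the estimators and the results.

\subsection{Metric tree space}

Let $A$ be a finite alphabet containing at least two symbols, called $0$ and $1$.
Let $A^\star$ be the set of finite strings, including the empty string $\lambda$.
A string $sv$ is an \emph{extension} of $v$, \emph{proper} if $s\neq\lambda$, and
$v$ is a \emph{suffix} of it. The \emph{children} of $v$ are the strings $bv$,
$b\in A$.

We identify a \emph{tree} with its set of nodes, a subset of $A^\star$ that
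contains $\lambda$ and is closed under taking suffixes. A node is \emph{internal}
if it has a child in the tree. The \emph{leaves} are the other nodes and the
infinite branches. The order $\preceq$ is inclusion, with extremes
$\troot=\{\lambda\}$ and $\tau^\infty=A^\star$.

A tree is \emph{irreducible} if every internal node is a suffix of at least two
leaves or, equivalently, has an extension with two children in the tree. Let
$\T$ be the set of irreducible trees. A \emph{fork} is a tree made of two
distinct children $bu,b'u$ of a string and all their suffixes. Unions of forks
are irreducible. Conversely, let $\tau\ne\troot$ be irreducible. Each internal
node lies in a fork contained in $\tau$. So does each finite leaf $bv$, since
irreducibility at $v$ prevents $bv$ from being an only child. Thus
\begin{equation}\label{forks}
\T\text{ consists of }\troot\text{ and the unions of forks.}
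\end{equation}
In particular every family in $\T$ has an infimum, namely the union of $\troot$
and the forks common to all its members.

Given weights $\phi\colon A^\star\to[0,\infty)$, write
$\phi(B)=\sum_{v\in B}\phi(v)$. The Hamming distance is
\[
d_\phi(\tau,\tau')=\phi(\tau\setminus\tau')+\phi(\tau'\setminus\tau).
\]

\subsection{Context tree of a stationary ergodic process}

Let $\p$ be the set of laws of stationary ergodic processes $(X_i)_{i\in\Z}$ with
values in $A$, and write $X_i^j=X_i\dots X_j$. For $P\in\p$ put
$P(w)=P(X_1^{|w|}=w)$ and, if $P(w)>0$, $P(a|w)=P(wa)/P(w)$. The following term
is taken from \citet{mw07}.

\begin{definition}
A string $v$ is a \emph{memory word} of $P$ if $P(v)>0$ and
$P(\cdot|u)=P(\cdot|v)$ for every extension $u$ of $v$ with $P(u)>0$. The
\emph{context tree} of $P$ is
\begin{equation}\label{tree}
\tau_P=\{\lambda\}\cup\{bv\colon b\in A,\ P(bv)>0,\
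v\text{ is not a memory word of }P\}.
\end{equation}
\end{definition}

An extension of a memory word is again a memory word if it has positive
probability. Hence the leaves of $\tau_P$ are the minimal memory words, together
with the left-infinite sequences whose finite suffixes all have positive
probability and are not memory words. These are the contexts of \citet{gl}.

\begin{lemma}\label{witness}
Every internal node $v$ of $\tau_P$ has an extension $u$ with children
$bu,b'u\in\tau_P$ such that $P(\cdot|bu)\neq P(\cdot|b'u)$. In particular
$\tau_P\in\T$.
\end{lemma}

\subsection{Consistent estimation and confidence bounds}

\begin{definition}
A sequence of statistics $T_n\colon A^n\to\T$ is \emph{consistent} if, for every
$P\in\p$, $d_\phi(T_n(X_1^n),\tau_P)\to0$ in $P$-probability. It is
\emph{strongly consistent} if the convergence is almost sure. A statistic $T_n$
is a \emph{non-trivial lower confidence bound with coverage at least $1-\alpha$}
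if
\[
\inf_{P\in\p}P(T_n\preceq\tau_P)\ge1-\alpha
\qquad\text{and}\qquad
\sup_{P\in\p}P(T_n\neq\troot)=1 .
\]
\end{definition}

The first result is Theorem~2.8 of \citet{gl}.

\begin{theorem}\label{iff}
A consistent sequence of statistics exists if and only if
$\phi(A^\star)<\infty$.
\end{theorem}

We turn to confidence bounds. Logarithms are in base $2$. Let $N_n(w)$ count the
occurrences of $w$ in $X_1^n$, and put
\[
S_n=\{w\in A^\star\colon N_{n-1}(w)>0\},\qquad
\hat p_n(a|w)=\frac{N_n(wa)}{N_{n-1}(w)}\quad(w\in S_n).
\]
Gallo and Leonardi use the discrepancy and the statistic
\begin{align}
d_n(X_1^n,Q)&=\max_{w\in S_n\setminus\tau_Q}N_{n-1}(w)\,
\max_{a\in A}|\hat p_n(a|w)-Q(a|w)|,\notag\\
T_n^c&=\inf\{\tau_Q\colon Q\in\p,\ d_n(X_1^n,Q)\le c\log n\}.\label{old}
\end{align}
Here and below an empty maximum is $0$. Only those $Q$ that give positive
probability to every string of $S_n$ are considered, since otherwise the
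discrepancy is undefined. Their Theorem~2.11 is the following statement.

\begin{quote}
\textbf{(GL)} If $0<\alpha<1$, $n>2$ and
\begin{equation}\label{range}
(|A|-1)\Bigl(\frac{\log((|A|-1)/\alpha)}{\log n}+2\Bigr)\le c\le
\frac{n-1}{2|A|\log n},
\end{equation}
then $T_n^c$ is a non-trivial lower confidence bound with coverage at least
$1-\alpha$. If $\phi(A^\star)<\infty$, then $(T_n^c)$ is consistent for
$c>2(|A|-1)$ and strongly consistent for $c>3(|A|-1)$.
\end{quote}

\begin{proposition}\label{false}
Let $P$ be the law of fair coin tossing on $\{0,1\}$, so that $\tau_P=\troot$.
For every $c>0$, the probability that $0$ and $1$ are nodes of $T_n^c$ tends
to $1$.
\end{proposition}

For fixed $\alpha$ and $c>2(|A|-1)$, condition \eqref{range} holds for all large
$n$, so the coverage assertion of (GL) fails. The consistency assertions fail
whenever $\phi(0)+\phi(1)>0$. The error is in Lemma~4.3 of \citet{gl}, where
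\[
2^{N_{n-1}(w)\log(1+P(a|w))-N_n(wa)}
\]
is taken to be a martingale. The computation given there shows that its
reciprocal is one.

To correct the statistic, let $D(p\|q)=\sum_a p(a)\log(p(a)/q(a))\in[0,\infty]$
be the Kullback--Leibler divergence, and set
\begin{align}
K_n(X_1^n,Q)&=\max_{w\in S_n\setminus\tau_Q}N_{n-1}(w)\,
D\bigl(\hat p_n(\cdot|w)\,\|\,Q(\cdot|w)\bigr),\notag\\
\That&=\inf\{\tau_Q\colon Q\in\p,\ K_n(X_1^n,Q)\le t_n\},
\qquad t_n=(c+|A|)\log n-1.\label{new}
\end{align}
This is \eqref{old} with $d_n$ replaced by the penalized log-likelihood ratio
$K_n-\log(n^{|A|}/2)$. Our main result is the following.

\begin{theorem}\label{main}
Let $c>0$ and $n>2$.
\begin{enumerate}
\item[(a)] $P(\That\preceq\tau_P)\ge1-n^{2-c}$ for every $P\in\p$.
\item[(b)] If $(c+|A|)\log n<n/2$, then $P(\That\neq\troot)=1$ for some $P\in\p$.
\item[(c)] If $\phi(A^\star)<\infty$, then the sequence $(\That)$ is consistent
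for $c>2$ and strongly consistent for $c>3$.
\end{enumerate}
In particular, every assertion of \textup{(GL)} holds with $\That$ in place
of $T_n^c$.
\end{theorem}

\section{Computation of nodes of the lower confidence bound}
\label{sec:computation}

Although \eqref{new} involves all ergodic processes, nodes of $\That$ can be
found directly from the counts. Call a string $v$ \emph{refuted} if there is no
probability vector $q$ on $A$ such that
\begin{equation}\label{fit}
N_{n-1}(u)\,D\bigl(\hat p_n(\cdot|u)\,\|\,q\bigr)\le t_n
\quad\text{for every proper extension $u\in S_n$ of $v$.}
\end{equation}
Let
\[
R_n=\{\lambda\}\cup\{bv\in S_n\colon b\in A,\ v\text{ is refuted}\}.
\]

\begin{proposition}\label{criterion}
Every fork contained in $R_n$ is contained in $\That$.
\end{proposition}

Finding $R_n$ takes one convex feasibility problem for each string of $S_n$. The
union of $\troot$ and the forks in $R_n$ may itself serve as the statistic in
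Theorem~\ref{main}. It inherits (a) because it is contained in $\That$, and the
proofs of (b) and (c) obtain nodes only from forks in $R_n$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{witness}]
By \eqref{tree}, $P(v)>0$ and $v$ is not a memory word. Let $bu$ be a shortest
extension of $v$ with $P(bu)>0$ and $P(\cdot|bu)\ne P(\cdot|v)$. Then $u$ extends
$v$, and $P(\cdot|u)=P(\cdot|v)\neq P(\cdot|bu)$. Since $P(\cdot|u)$ is an average
of the laws $P(\cdot|b'u)$ with $P(b'u)>0$, one of them differs from
$P(\cdot|bu)$. As $u$ is not a memory word, both $bu$ and $b'u$ are nodes.
\end{proof}

For the necessity part of Theorem~\ref{iff} we use a diagonal argument of the
kind found in \citet{bailey} and \citet{mw05}. We apply it to processes that copy
a symbol from a random lag. These are infinite-order versions of the discrete
autoregressions of \citet{jl}, constructed backwards as in \citet{cff}. They play
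no part in the proof of Theorem~\ref{main}.

Let $L_i,U_i$, $i\in\Z$, be independent, with $U_i$ uniform on $A$,
$\Prob(L_i=0)=1/2$ and $\Prob(L_i=k)=3^{-k}$ for $k\ge1$. Fix
$J\subset\{1,2,\dots\}$. Starting at $i$, jump from the current site $j$ to
$j-L_j$ for as long as $L_j\in J$. The walk stops at each new site with
probability at least $1/2$, so it ends almost surely at some site $r_J(i)$. Put
$X_i=U_{r_J(i)}$. This is a stationary coding of an i.i.d.\ sequence, so its law
$P_J$ belongs to $\p$.

\begin{lemma}\label{copy}
\begin{enumerate}
\item[(i)] The tree $\tau_{P_J}$ is finite if $J$ is finite, and equals
$\tau^\infty$ otherwise.
\item[(ii)] Given $J$ and $n$, there is an $m$ such that
$|P_J(E)-P_{J'}(E)|\le1/4$ for every event $E$ depending on $X_1^n$ and every
$J'\supset J$ with $J'\setminus J\subset(m,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X_0=X_{-L_0}$ if $L_0\in J$, and $X_0=U_0$ otherwise. Since $(L_0,U_0)$
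is independent of the past,
\[
P_J(X_0=a\mid X_{-\infty}^{-1})=\frac{\Prob(L_0\notin J)}{|A|}
+\sum_{k\in J}3^{-k}\mathbf 1\{X_{-k}=a\}.
\]
So every string has positive probability. If $J$ is finite, all sufficiently long
strings are memory words. If $J$ is infinite and $v\in A^\star$, take $k\in J$
with $k>|v|$ and an extension $u$ of $v$ of length $k-1$. Then
\[
P_J(1|1u)-P_J(1|0u)\ge3^{-k}-\sum_{j>k}3^{-j}>0,
\]
so $v$ is not a memory word. This proves (i). For (ii), choose $m$ so that, with
probability at least $3/4$, $L_{r_J(i)}\le m$ for all $1\le i\le n$. On this event
$r_{J'}(i)=r_J(i)$ for these $i$, and the two samples coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Sufficiency is Theorem~\ref{main}(c), proved below. Suppose that
$\phi(A^\star)=\infty$ and that $(T_n)$ is consistent, and let
$E_n=\{\phi(T_n)<\infty\}$. A tree of finite weight is at infinite distance from
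a tree of infinite weight. By Lemma~\ref{copy}(i), $P_J(E_n)$ therefore tends to
$1$ if $J$ is finite and to $0$ if $J$ is infinite.

Let $n_0=k_0=0$. For $i\ge1$, given $J_i=\{k_1,\dots,k_{i-1}\}$, choose
$n_i>n_{i-1}$ with $P_{J_i}(E_{n_i})\ge3/4$. Then choose $k_i>k_{i-1}$ larger
than the $m$ that Lemma~\ref{copy}(ii) provides for $J_i$ and $n_i$. The infinite
set $J=\{k_1,k_2,\dots\}$ satisfies $P_J(E_{n_i})\ge1/2$ for all $i$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{false}]
Suppose that $d_n(X_1^n,Q)\le c\log n$ and that $\lambda$ is a memory word of
$Q$. Then $\tau_Q=\troot$, and
\[
|N_n(w1)-Q(1)N_{n-1}(w)|\le c\log n\qquad\text{for }w\in\{01,10\}.
\]
In a binary string the occurrences of $01$ and $10$ alternate, so
$|N_{n-1}(01)-N_{n-1}(10)|\le1$. Hence
\begin{equation}\label{small}
|N_n(011)-N_n(101)|\le2c\log n+1.
\end{equation}
Now $N_n(011)-N_n(101)=\sum_{i=1}^{n-2}Y_i$, where $Y_i=X_{i+2}(X_{i+1}-X_i)$. The
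sequence $(Y_i)$ is stationary, bounded, centered and $2$-dependent. For any such
sequence, $n^{-1/2}\sum_{i\le n}Y_i$ converges in law to a centered normal
variable with variance $\E Y_1^2+2\E Y_1Y_2+2\E Y_1Y_3$ \citep{hr}. Here the
variance is $\frac14-\frac2{16}+0=\frac18$, so the probability of \eqref{small}
tends to $0$.

When \eqref{small} fails, both $0$ and $1$ belong to $S_n$, and $\lambda$ is not a
memory word of any $Q$ admitted in \eqref{old}. By \eqref{tree}, the fork
$\{\lambda,0,1\}$ is then contained in every such $\tau_Q$, and so in $T_n^c$.
\end{proof}

The proof of Theorem~\ref{main} rests on a single estimate.

\begin{lemma}\label{count}
For all $P\in\p$, $n\ge2$ and $t\ge0$,
\[
P\bigl(K_n(X_1^n,P)>t\bigr)\le n^{|A|+2}\,2^{-t-1}.
\]
\end{lemma}

\begin{proof}
Let $w\neq\lambda$ be a memory word of $P$, and let $q$ be a probability vector
on $A$. Define a law $P^{w,q}$ on $A^n$ by drawing $x_i$ from $q$ if $x_1^{i-1}$
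ends in $w$, and from $P(\cdot|x_1^{i-1})$ otherwise (from any fixed law if this
is undefined). Nothing is changed until $w$ has appeared, so
\begin{equation}\label{seen}
P^{w,q}(w\in S_n)=P(w\in S_n).
\end{equation}
Since $w$ is a memory word, every $x\in A^n$ with $P(x)>0$ satisfies
\begin{equation}\label{ratio}
\frac{P^{w,q}(x)}{P(x)}=\prod_{a\colon N_n(wa)>0}
\Bigl(\frac{q(a)}{P(a|w)}\Bigr)^{N_n(wa)},
\end{equation}
the counts being taken in $x$. For $q=\hat p_n(\cdot|w)$, the logarithm of this
ratio is $N_{n-1}(w)D(\hat p_n(\cdot|w)\|P(\cdot|w))$. This $q$ is determined by
the $|A|$ counts $N_n(wa)\in\{0,\dots,n-1\}$, so it lies in a fixed set $\Theta$
of at most $n^{|A|}$ probability vectors.

Suppose that $P(x)>0$ and $K_n(x,P)>t$. By \eqref{tree}, the strings of
$S_n\setminus\tau_P$ are nonempty memory words. So \eqref{ratio} gives
$P(x)\le2^{-t}P^{w,q}(x)$ for some nonempty memory word $w\in S_n$ and some
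$q\in\Theta$. Summing over such $x$ and using \eqref{seen},
\[
P\bigl(K_n(X_1^n,P)>t\bigr)\le2^{-t}\sum_{w}\sum_{q\in\Theta}P^{w,q}(w\in S_n)
=2^{-t}\,|\Theta|\sum_{w}P(w\in S_n).
\]
The last sum is at most $n^2/2$, because $X_1^{n-1}$ has at most $\binom n2$
nonempty substrings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) If $K_n(X_1^n,P)\le t_n$, then $\That\preceq\tau_P$ by \eqref{new}. By
Lemma~\ref{count}, this condition fails with probability at most
$n^{|A|+2}2^{-t_n-1}=n^{2-c}$.

\smallskip
(b) Let $P\in\p$ give mass $1/2$ to each of the two alternating sequences
$\dots0101\dots$. Under $P$, each of $0$ and $1$ occurs at least $n/2-1>t_n$ times
in $X_1^{n-1}$, and is always followed by the other. Any probability vector $q$
has $q(a)\le1/2$ for some $a\in\{0,1\}$. Then
$D(\hat p_n(\cdot|u)\|q)=\log(1/q(a))\ge1$ for $u=1-a$, which violates
\eqref{fit} with $v=\lambda$. So $\lambda$ is refuted, and
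$\{\lambda,0,1\}\preceq\That$ by Proposition~\ref{criterion}.

\smallskip
(c) Fix $P\in\p$. By the ergodic theorem, almost surely $N_n(w)/n\to P(w)$ for
all $w\in A^\star$. We work on this event. Let $v$ be an internal node of
$\tau_P$, and let $s=bu$ and $s'=b'u$ be given by Lemma~\ref{witness}. Both belong
to $S_n$ for large $n$. Pinsker's inequality
$\|p-q\|_1^2\le(2\ln2)D(p\|q)$ \citep[Lemma~11.6.1]{cover} and \eqref{fit} show
that, if $v$ is not refuted, then
\[
\|\hat p_n(\cdot|s)-\hat p_n(\cdot|s')\|_1\le
\sqrt{\frac{2t_n}{N_{n-1}(s)}}+\sqrt{\frac{2t_n}{N_{n-1}(s')}}\,.
\]
The left side has a positive limit and the right side tends to $0$. Hence $v$ is
refuted for all large $n$.

It follows that each node of $\tau_P$ eventually belongs to $R_n$. Forks are
finite, so each fork in $\tau_P$ is eventually contained in $R_n$. By
\eqref{forks} and Proposition~\ref{criterion}, each node of $\tau_P$ eventually
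belongs to $\That$. Dominated convergence now gives
$\phi(\tau_P\setminus\That)\to0$ almost surely.

By (a), the other term $\phi(\That\setminus\tau_P)$ of the distance is nonzero
with probability at most $n^{2-c}$. This proves consistency for $c>2$ and, by the
Borel--Cantelli lemma, strong consistency for $c>3$.

\smallskip
It remains to compare the constants with those of (GL). The left inequality in
\eqref{range} gives $c\ge2+\log(1/\alpha)/\log n$, that is, $n^{2-c}\le\alpha$. It
also gives $c>2(|A|-1)\ge|A|$. The right inequality then yields
\[
(c+|A|)\log n<2c\log n\le\frac{n-1}{|A|}<\frac n2,
\]
so (b) applies. Finally, $2(|A|-1)\ge2$ and $3(|A|-1)\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $Q$ be admitted in \eqref{new}. If $v$ is a memory word of $Q$, then its proper
extensions $u\in S_n$ lie outside $\tau_Q$ and satisfy $Q(\cdot|u)=Q(\cdot|v)$.
So \eqref{fit} holds with $q=Q(\cdot|v)$, and $v$ is not refuted. Since $Q$ is
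positive on $S_n$, \eqref{tree} gives $R_n\subset\tau_Q$. A fork in $R_n$ is
therefore common to all the trees in \eqref{new}.
\end{proof}

\section*{Discussion}

The conclusion of \citet{gl} stands: stationarity and ergodicity alone allow a
non-trivial lower confidence bound for the context tree which is strongly
consistent and places no limit on the depth. Their particular statistic does not
have these properties, and Theorem~\ref{main} concerns the corrected one. Its
proof uses the count in Lemma~\ref{count}, Pinsker's inequality and the ergodic
theorem. Non-triviality is checked on one periodic process, a deterministic
two-symbol version of their cyclic chains, and no process has to be fitted to the
sample. The proof of Theorem~\ref{iff} dispenses with Baire category, Markov
approximation and uniqueness criteria for chains of infinite order.

We have not treated their theorem on upper confidence bounds, whose proof does
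not use the faulty lemma. The significance level of their test on Portuguese
texts was derived from (GL), so that test would have to be repeated with a valid
bound, such as the one in Section~\ref{sec:computation}. We have not done this.

\end{document}
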